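\documentclass[12pt]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\aut}{Aut}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\title[Finite quotients of irregular varieties]{Holomorphic forms on finite quotients of irregular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

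\begin{document}

\begin{abstract}
We prove that if a finite group $G$ acts on a complex projective variety of Albanese dimension $n$, then a smooth model of the quotient has a non-zero holomorphic form of degree at least $n-(\log|G|)^{1+o(1)}$. It follows that the least degree of a Galois cover of Albanese dimension $n$ of a rationally connected variety is $2^{n^{1-o(1)}}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety and let $n$ be its Albanese dimension, that is, the dimension of its image in its Albanese variety. Then $X$ has $n$ holomorphic $1$-forms with non-zero exterior product, and hence at least $2^n$ independent holomorphic forms, of all degrees up to $n$. In this article we study how much of this can be lost on passing to the quotient by a finite group $G$. We show that the loss is nearly logarithmic in $|G|$, for every group and every action.

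All logarithms are in base $2$, and for $\ell\geq1$ we put
\[b(\ell):=72\,\ell\,(\log 4\ell)^2.\]
Our first result, which is deduced from Theorem \ref{main thm}, is the following:

\begin{theorem}\label{thm forms}
Let $X$ be a smooth projective variety of Albanese dimension $n$, let $G$ be a group of order at most $2^\ell$ acting on $X$, and let $Y$ be a smooth projective model of $X/G$. Then:
\begin{enumerate}
\item for every integer $0\leq m\leq n$ there is a $k$ with $m-b(\ell)\leq k\leq m$ such that $H^0(Y,\Omega_Y^k)\neq0$;
\item $\sum_k h^0(Y,\Omega^k_Y)\geq 2^{\,n-b(\ell)}$.
\end{enumerate}
\end{theorem}

Both statements are optimal up to the factor $72(\log4\ell)^2$. Indeed, if $E$ is an elliptic curve, then $(\PP^1)^\ell\times E^{n-\ell}$ is a quotient of $E^n$ by a group of order $2^\ell$.

Our starting point is the classification by Auffarth and Lucchini Arteche of the smooth quotients of abelian varieties \cite{ALA20} (with Quezada \cite{ALAQ} in dimension $2$) and of principally polarized abelian varieties \cite{ALA22}. Their list shows that a group which fixes the origin of an abelian variety and has quotient $\PP^n$ has order at least $(n+1)!$. One may ask whether a very large group is still needed when the abelian variety is replaced by any variety of Albanese dimension $n$, and the quotient is only birational to $\PP^n$, or only rationally connected. Our second result says that it is:

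\begin{theorem}\label{thm covers}
Let $f:X\dashrightarrow Y$ be a dominant, generically finite rational map between smooth projective varieties, and let $G$ be the Galois group of its Galois closure. Assume that $X$ has Albanese dimension $n\geq1$ and that $Y$ has no non-zero holomorphic form of positive degree (for instance, that $Y$ is rationally connected). Then
\[\log|G|\geq\frac{n}{72(\log 4n)^2}.\]
In particular, if $f$ is Galois, then the same bound holds for $\log\deg f$.
\end{theorem}

To our knowledge, the best earlier bound in this generality is the linear one, $\deg f\geq n+1$, given by the argument of Alzati and Pirola \cite{AP}. It is also the best that linear algebra at a point can give, since the group of scalars of order $n+1$ fixes no constant form of positive degree on $\C^n$. More is known in two special situations. When $X$ is itself an abelian variety, Koll\'ar and Larsen \cite{KL} decide whether $X/G$ is uniruled by means of the Reid--Tai criterion, and an exponential bound for rationally connected quotients can be deduced from their work; this relies on the triviality of $K_X$. When $G$ is abelian and $Y$ is the plane, the Albanese map of $X$ has been studied since de Franchis and Comessatti (see \cite{CC,Lib,ACL}).

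Our proof replaces the determinants in Molien's formula by intersection numbers on the Albanese image, and bounds these with the Khovanskii--Teissier inequality. What remains is to count the elements of $G$ that act almost trivially on $1$-forms, which we do without any structure theory of finite groups.

We leave two questions open. We do not know whether $b(\ell)$ can be replaced by a constant multiple of $\ell$. Also, for a map that is not Galois we bound the order of the monodromy group and not the degree. This gives a superpolynomial bound on the degree for many monodromy groups (Corollary \ref{cor primitive}), but it says nothing new for the symmetric group, and so it does not improve the known bounds on the degree of irrationality (see \cite{CM} for a survey).

In what follows, varieties and subvarieties are irreducible and defined over $\C$. A group acting on an abelian variety is not required to fix the origin.

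\section{Preliminary results: intersection numbers on abelian varieties}\label{sec prelim}

We will use the Khovanskii--Teissier inequality in the following form, for which we refer to \cite[Prop.~5.2]{Dem}.

\begin{theorem}\label{thm KT}
Let $\alpha,\beta$ be closed semipositive $(1,1)$-forms on a connected compact K\"ahler manifold of dimension $n$. Then
\[\Big(\int\alpha^n\Big)\Big(\int\beta^n\Big)^{n-1}\leq\Big(\int\alpha\wedge\beta^{n-1}\Big)^n.\]
\end{theorem}

In this section and the next, $A=V/\Lambda$ is an abelian variety, $G$ is a finite group acting on $A$, and $Z\subseteq A$ is a $G$-stable subvariety of dimension $n\geq1$. An element of $G$ and its linear part, which acts on $V$ and preserves $\Lambda$, are denoted by the same letter.

Let $h$ be a $G$-invariant positive definite Hermitian form on $V$ and let $z_a$ be orthonormal coordinates. To $B\in\End_\C(V)$ we attach the constant complex $(1,1)$-form
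\[\omega_B:=\frac i2\sum_aB^*(dz_a)\wedge d\bar z_a,\]
where $B^*$ is the pullback. It does not depend on the coordinates, and $\omega:=\omega_{\mathrm{id}}=-\operatorname{Im}h$ is the K\"ahler form of $h$. We write $B^\dagger$ for the adjoint of $B$ and put $|B|:=(B^\dagger B)^{1/2}$.

For $x\in Z_\reg$, let $T_x\subseteq V$ be the tangent space to $Z$, and let $B_x\in\End(T_x)$ be the restriction of $B$ to $T_x$ followed by the orthogonal projection onto $T_x$. If $\mu$ is the probability measure on $Z_\reg$ proportional to $\omega^n$, we define
\begin{align*}
\Delta(B)&:=\frac{\int_Z\omega_B^n}{\int_Z\omega^n}=\int\det(B_x)\,d\mu(x),\\
t(B)&:=n\,\frac{\int_Z\omega_B\wedge\omega^{n-1}}{\int_Z\omega^n}=\int\tr(B_x)\,d\mu(x).
\end{align*}
The linear form $t$ is non-negative on positive semidefinite operators and satisfies $t(1)=n$. Since $G$ preserves $Z$ and $h$, it is invariant under conjugation by $G$.

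\begin{proposition}\label{prop det}
If $B$ is a normal operator, then $|\Delta(B)|\leq e^{\,t(|B|-1)}$.
\end{proposition}

\begin{proof}
Diagonalizing $B$, we write $B=|B|^{1/2}U|B|^{1/2}$ with $U$ unitary. Let $\xi$ be a unit vector of $\ext^nT_x$ and put $\eta=(\ext^n|B|^{1/2})\xi$. Then
\[|\det B_x|=|\langle(\ext^nB)\xi,\xi\rangle|=|\langle(\ext^nU)\eta,\eta\rangle|\leq\|\eta\|^2=\det|B|_x,\]
so that $|\Delta(B)|\leq\Delta(|B|)$. Now apply Theorem \ref{thm KT} to the pullbacks of $\omega_{|B|}$ and $\omega$ to a resolution of $Z$. Since $y\leq e^{y-1}$ for all real $y$, we get
\[\Delta(|B|)\leq\big(t(|B|)/n\big)^n\leq e^{\,t(|B|)-n}.\qedhere\]
\end{proof}

Let $\cR$ be the set of isomorphism classes of irreducible real representations of $G$. For $\rho\in\cR$, denote by $d_\rho$ its dimension, by $\chi_\rho$ its character and by $e_\rho\in\R[G]$ its central idempotent. The $e_\rho$ act on $V$ as mutually orthogonal $\C$-linear projectors with sum $1$. We put
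\[w_\rho:=t(e_\rho)\geq0.\]
For $g\in G$, the mean of the conjugates of $\frac12(g+g^{-1})$ acts on $e_\rho V$ as the scalar $\chi_\rho(g)/d_\rho$. The invariance of $t$ therefore gives
\begin{equation}\label{eqn trace}
t\Big(e_\rho\,\frac{g+g^{-1}}2\Big)=w_\rho\,\frac{\chi_\rho(g)}{d_\rho}.
\end{equation}

The group $\aut(\C)$ permutes the characters $\chi_\rho$, and permutes the idempotents $e_\rho$ in the same way through their coefficients. Conjugate representations have the same dimension and the same kernel. By a \emph{system of weights} we mean a family $u=(u_\rho)_{\rho\in\cR}$ of non-negative real numbers, and we say that $u$ is \emph{balanced} if it is constant on the orbits of $\aut(\C)$.

The following proposition is where the lattice $\Lambda$ is used. The second half of its proof is the usual computation of the image of a toric moment map.

\begin{proposition}\label{prop balanced}
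The form $h$ can be chosen so that $w=(w_\rho)$ is balanced.
\end{proposition}

\begin{proof}
Let $h_0$ be the Hermitian form of a $G$-invariant polarization, and let $\theta_\rho$ be the form $\omega_{e_\rho}$ computed with respect to $h_0$. It is semipositive, and its class in $H^2(A,\Q)\otimes\C$ is the alternating form $(v,v')\mapsto-\operatorname{Im}h_0(e_\rho v,v')$ on $\Lambda$. Since $\operatorname{Im}h_0(gv,v')$ is an integer for $g\in G$ and $v,v'\in\Lambda$, an element $\sigma\in\aut(\C)$ sends the class of $\theta_\rho$ to the class of $\theta_{\sigma\rho}$.

For a family $m=(m_\rho)$ of non-negative integers with sum $n$, put
\[I_m:=\frac{n!}{\prod_\rho m_\rho!}\int_Z\prod_\rho\theta_\rho^{m_\rho}\geq0.\]
The class of $Z$ is rational, so $\sigma(I_m)=I_{\sigma m}$. Hence the non-empty finite set $S=\{m\mid I_m\neq0\}$ is stable under $\aut(\C)$, and its barycenter $\bar m$ is balanced. As $\bar m$ lies in the relative interior of the convex hull of $S$, the function
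\[y\longmapsto\sum_{m\in S}I_m\,e^{\langle m-\bar m,y\rangle}=e^{-\langle\bar m,y\rangle}\int_Z\Big(\sum_\rho e^{y_\rho}\theta_\rho\Big)^n\]
tends to infinity on the linear span of $S-\bar m$ in $\R^{\cR}$. It is constant in the directions orthogonal to this span, so it has a minimum at some $y\in\R^\cR$. Take $h=\sum_\rho e^{y_\rho}h_0(e_\rho\,\cdot\,,\cdot)$. For this form, the vanishing of the derivative with respect to $y_\rho$ reads $w_\rho=\bar m_\rho$.
\end{proof}

From now on we fix $h$ as in Proposition \ref{prop balanced}.

\section{Invariant forms on subvarieties of abelian varieties}

This section contains the proof of our main theorem, which produces $G$-invariant holomorphic forms on $A$ that do not vanish on $Z$.

We begin by attaching to each subgroup of $G$ a number, its support, which measures how far it is from acting trivially. We then show that, modulo a suitable normal subgroup, there are few elements of small support. Lastly, we combine this with Proposition \ref{prop det}.

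\subsection{The support of a subgroup}

\begin{definition}
Let $u$ be a system of weights. The \emph{support} of a subgroup $H\subseteq G$ with respect to $u$ is
\[s_u(H):=\sum_{\rho\in\cR}u_\rho\Big(1-\frac{\dim\rho^H}{d_\rho}\Big).\]
For $g\in G$ we write $s_u(g):=s_u(\langle g\rangle)$.
\end{definition}

The function $s_u$ is non-decreasing and invariant under conjugation. If $N$ is normal, then $\rho^N$ is either $0$ or $\rho$, so $s_u(N)$ is the sum of the $u_\rho$ over those $\rho$ on which $N$ acts non-trivially.

We say that a real function $\varphi$ on subgroups is \emph{submodular} if
\[\varphi(\langle H,K\rangle)+\varphi(H\cap K)\leq\varphi(H)+\varphi(K)\]
for all $H$ and $K$. If two subgroups minimize such a function, then so does the subgroup they generate; hence there is a largest minimizer. Note that $H\mapsto-\log|H|$ is submodular, because $|\langle H,K\rangle|\geq|HK|=|H||K|/|H\cap K|$.

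\begin{lemma}\label{lem support}
Let $u$ be a system of weights.
\begin{enumerate}
\item The function $s_u$ is submodular.
\item If $K\subseteq H$, then there is an element $g\in H$ such that
\[s_u(H)-s_u(\langle K,g\rangle)\leq\tfrac12\big(s_u(H)-s_u(K)\big).\]
\item If $u$ is balanced, then $\sum_\rho u_\rho\big(1-\chi_\rho(g)/d_\rho\big)\geq\frac12s_u(g)$ for all $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from $\rho^{\langle H,K\rangle}=\rho^H\cap\rho^K$ and $\rho^{H\cap K}\supseteq\rho^H+\rho^K$.

For (2), give $\rho$ an invariant scalar product and let $U$ be the orthogonal complement of $\rho^H$ in $\rho^K$. Let $p$ be the orthogonal projector onto $U$. For $g\in H$, put $U^g=U\cap\rho^g$, so that $\rho^{\langle K,g\rangle}=\rho^H\oplus U^g$. Using an orthonormal basis of $U$ that extends one of $U^g$, we see that
\[\tr(pg)\geq\dim U^g-(\dim U-\dim U^g).\]
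The mean of $\tr(pg)$ over $g\in H$ is $0$, since $U$ is orthogonal to $\rho^H$. Thus the mean of $\dim U^g$ is at most $\frac12\dim U$. Multiplying by $u_\rho/d_\rho$ and summing over $\rho$, we find that the inequality in (2) holds on average, and hence for some $g$.

In (3), since $u$ is balanced, the sum does not change if each $\chi_\rho(g)$ is replaced by the mean of its Galois conjugates. Now $\chi_\rho(g)$ is the sum of the eigenvalues of $g$. The mean of the conjugates of a root of unity of order $m$ is $-1$ if $m=2$, and has absolute value at most $1/\phi(m)\leq\frac12$ if $m\geq3$, where $\phi$ is Euler's function. So each eigenvalue different from $1$ contributes at least $u_\rho/2d_\rho$ to the sum.
\end{proof}

The next proposition removes the subgroups whose support is small compared with their order, and then lowers the weights as much as possible.

\begin{proposition}\label{prop thinning}
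Let $\lambda>0$. There exist a normal subgroup $N\subseteq G$ and a balanced system of weights $u$, with $u_\rho\leq w_\rho$ for all $\rho$, such that:
\begin{enumerate}
\item $s_w(N)\leq\lambda\log|N|$, and $u_\rho=0$ if $N$ acts non-trivially on $\rho$;
\item $s_u(H)\geq\lambda\log[H:N]$ for every subgroup $H\supseteq N$;
\item $\sum_\rho u_\rho\leq\lambda\log[G:N]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N$ be the largest minimizer of the submodular function $s_w(H)-\lambda\log|H|$. It is normal, since this function is invariant under conjugation, and comparing with the trivial subgroup gives $s_w(N)\leq\lambda\log|N|$. Put $w'_\rho=w_\rho$ if $N$ acts trivially on $\rho$, and $w'_\rho=0$ otherwise. The system $w'$ is balanced. For $H\supseteq N$ we have $s_{w'}(H)=s_w(H)-s_w(N)$, so $w'$ satisfies (2) by the choice of $N$.

The balanced systems $u\leq w'$ that satisfy (2) thus form a non-empty compact set. Choose one with $\sum u_\rho$ minimal. The subgroups $H\supseteq N$ for which (2) is an equality include $N$, so they are the minimizers of $s_u(H)-\lambda\log|H|$ among the subgroups containing $N$. There is a largest one $M$, and it is normal.

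Suppose that $u_\rho>0$ and that $M$ acts trivially on $\rho$. Decrease $u$ slightly on the Galois orbit of $\rho$. This does not change $s_u(H)$ for $H\subseteq M$, and the remaining inequalities in (2) were strict, so (2) still holds. This contradicts the choice of $u$. Therefore
\[\sum_\rho u_\rho=s_u(M)=\lambda\log[M:N]\leq\lambda\log[G:N].\qedhere\]
\end{proof}

\subsection{Elements of small support}

For the rest of this section we fix a real number $\ell\geq1$ with $|G|\leq2^\ell$, and we put
\[\lambda:=48(\log4\ell)^2,\qquad\text{so that}\qquad b(\ell)=\tfrac32\lambda\ell.\]
We take $N$ and $u$ as in Proposition \ref{prop thinning} and set $Q:=G/N$. By (1) of that proposition, $s_u$ can be regarded as a function on the subgroups of $Q$.

The following estimate is an analogue, for representations of arbitrary finite groups, of the bounds on the number of small cuts in a graph \cite{KS} and of words of small weight in a linear code \cite{KPS}. The idea of first removing dense subobjects appears in \cite{KPS}, and the function $\delta$ below is modelled on Hrushovski's predimension \cite{Hru}.

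\begin{proposition}\label{prop counting}
We have $\displaystyle\sum_{g\in Q\smallsetminus\{1\}}e^{-s_u(g)/8}\leq\frac12$.
\end{proposition}

\begin{proof}
All subgroups in this proof are subgroups of $Q$. Put $s=s_u/\lambda$. By Proposition \ref{prop thinning} we have $\log|H|\leq s(H)\leq\ell$ for every $H$. The function
\[\delta(H):=s(H)-\tfrac12\log|H|\]
is submodular and satisfies $|H|\leq2^{2\delta(H)}$. In particular $\delta\geq0$, and hence $\delta(\langle H,H'\rangle)\leq\delta(H)+\delta(H')$.

Say that $H$ is \emph{closed} if $s(K)\geq s(H)+\frac12$ for every $K\supsetneq H$. The trivial subgroup is closed. Moreover,
\begin{equation}\label{eqn closure}
\text{every $H$ lies in a closed subgroup $\bar H$ with $\delta(\bar H)\leq\delta(H)$.}
\end{equation}
Indeed, take $\bar H\supseteq H$ maximal with $\delta(\bar H)\leq\delta(H)$. A subgroup $K\supsetneq\bar H$ with $s(K)<s(\bar H)+\frac12$ would satisfy $\delta(K)<\delta(\bar H)$, because $|K|\geq2|\bar H|$, and this is impossible.

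Let $r=\lfloor\log4\ell\rfloor$, so that $r\geq2$ and $2^r>2\ell$. We claim that
\begin{equation}\label{eqn number}
\text{every subgroup $K$ contains at most $|K|^r$ closed subgroups.}
\end{equation}
Let $H\subseteq K$ be closed. Applying Lemma \ref{lem support}(2) $r$ times, we find a subgroup $H_0\subseteq H$ generated by $r$ elements with $s(H)-s(H_0)\leq2^{-r}\ell<\frac12$. It suffices to show that $H_0$ determines $H$. If $H'\supseteq H_0$ is also closed and $s(H')-s(H_0)<\frac12$, then
\[s(\langle H,H'\rangle)-s(H)\leq s(H')-s(H\cap H')\leq s(H')-s(H_0)<\tfrac12.\]
Since $H$ is closed, this gives $H'\subseteq H$, and by symmetry $H'=H$. The claim follows.

Consider now the sum
\[F(\beta):=\sum_{H\text{ closed}}2^{-\beta\delta(H)}.\]
By \eqref{eqn closure}, to each pair $(H,H')$ of closed subgroups we can assign a closed subgroup $K$ containing both, with $\delta(K)\leq\delta(H)+\delta(H')$. By \eqref{eqn number}, a given $K$ is assigned to at most $|K|^{2r}\leq2^{4r\delta(K)}$ pairs. Therefore
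\[F(\beta)^2\leq F(\beta-4r)\qquad\text{for all }\beta\geq0.\]
We also have $F(0)\leq|Q|^r\leq2^{r\ell}$ by \eqref{eqn number}. Iterating $2r$ times and using $4^r\geq2r\ell$, we obtain
\[F(8r^2)\leq2^{r\ell/4^r}\leq\sqrt2.\]

Finally, by \eqref{eqn closure} every $g\neq1$ lies in a non-trivial closed subgroup $K$ with $\delta(K)\leq s(g)$. For $\beta=8r^2+2$ we deduce that
\[\sum_{g\neq1}2^{-\beta s(g)}\leq\sum_{K\neq1\text{ closed}}|K|\,2^{-\beta\delta(K)}\leq F(\beta-2)-1<\tfrac12.\]
Since $2^\beta\leq2^{17r^2/2}\leq e^{6r^2}\leq e^{\lambda/8}$, we have $e^{-s_u(g)/8}\leq2^{-\beta s(g)}$, and the proof is complete.
\end{proof}

\subsection{The Main Theorem}

Denote by $W^k(Z)$ the space of restrictions to $Z_\reg$ of the holomorphic $k$-forms on $A$. By averaging, $W^k(Z)^G$ consists of the restrictions of the $G$-invariant ones.

\begin{theorem}\label{main thm}
Let $G$ be a group of order at most $2^\ell$ acting on an abelian variety $A$, and let $Z\subseteq A$ be a $G$-stable subvariety of dimension $n$. Then:
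\begin{enumerate}
\item for every integer $0\leq m\leq n$ there is a $k$ with $m-b(\ell)\leq k\leq m$ such that $W^k(Z)^G\neq0$;
\item $\sum_k\dim W^k(Z)^G\geq2^{\,n-b(\ell)}$.
\end{enumerate}
\end{theorem}

To explain the proof, recall that for $Z=A$ the number of invariant forms is the mean of $\det(1+g)$ over $G$. For general $Z$ we use instead the mean of $\Delta(\tau+(1-\tau)g)$ for a suitable central element $\tau$. The results above show that the term $g=1$ is larger than all the others together, so that this mean cannot be small. On the other hand, the mean only sees the invariant forms that do not vanish on $Z$.

\begin{proof}[Proof of Theorem \ref{main thm}]
The theorem is trivial for $n=0$, so we assume that $n\geq1$ and keep the notation above. Since $\lambda\geq192$ and $\log e<1.45$, we have
\begin{equation}\label{eqn constants}
2+\ell+\lambda\ell\log e\leq b(\ell).
\end{equation}

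Let us call $\tau=\sum_\rho\tau_\rho e_\rho$ \emph{admissible} if $\tau_\rho=1$ whenever $N$ acts non-trivially on $\rho$, while $0\leq\tau_\rho\leq\frac12$ and $\tau_\rho w_\rho\geq\frac12u_\rho$ for all other $\rho$. Such a $\tau$ is a self-adjoint operator on $V$ that commutes with $G$, and $(1-\tau)g$ depends only on the image of $g$ in $Q$.

\begin{lemma}\label{lem dominance}
If $\tau$ is admissible, then $\big|\sum_{g\in Q}\Delta(\tau+(1-\tau)g)\big|\geq\frac12$.
\end{lemma}

\begin{proof}
The operator $B=\tau+(1-\tau)g$ is normal, and
\[1-|B|\geq\frac{1-|B|^2}2=\tau(1-\tau)\Big(1-\frac{g+g^{-1}}2\Big).\]
We have $\tau_\rho(1-\tau_\rho)w_\rho\geq u_\rho/4$ for every $\rho$. By \eqref{eqn trace} and Lemma \ref{lem support}(3), it follows that
\[t(1-|B|)\geq\frac14\sum_\rho u_\rho\Big(1-\frac{\chi_\rho(g)}{d_\rho}\Big)\geq\frac{s_u(g)}8.\]
Thus $|\Delta(B)|\leq e^{-s_u(g)/8}$ by Proposition \ref{prop det}. The term $g=1$ equals $\Delta(1)=1$, and we conclude by Proposition \ref{prop counting}.
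\end{proof}

We first prove (1) for $m=n$. Take the admissible $\tau$ with $\tau_\rho=u_\rho/2w_\rho$ when $N$ acts trivially on $\rho$, this being read as $0$ if $w_\rho=0$. By Proposition \ref{prop thinning},
\[t(\tau)=s_w(N)+\tfrac12\sum_\rho u_\rho\leq\lambda\ell.\]
Consider the polynomial
\[P(\zeta):=\sum_{g\in Q}\Delta\big(\zeta\tau+(1-\tau)g\big)=\sum_{j=0}^nc_j\zeta^j.\]
If $|\zeta|=2$, then $B=\zeta\tau+(1-\tau)g$ is normal, and diagonalizing $\tau$ and $g$ simultaneously shows that $|B|\leq1+\tau$. Proposition \ref{prop det} gives $|P(\zeta)|\leq2^\ell e^{\lambda\ell}$, and so $|c_j|\leq2^{\ell-j}e^{\lambda\ell}$ by Cauchy's inequalities. By Lemma \ref{lem dominance}, $P$ is not zero. If $j$ is the least index with $c_j\neq0$, then
\[\tfrac12\leq|P(1)|\leq2^{1+\ell-j}e^{\lambda\ell},\]
and hence $j\leq b(\ell)$ by \eqref{eqn constants}.

Put $k=n-j$. The coefficient $c_j$ is a multiple of
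\[\int_Z\omega_\tau^j\wedge\sum_{g\in G}\big(\omega_{(1-\tau)g}\big)^k.\]
Choose orthonormal coordinates $z_a$ in which $\tau$ is diagonal, with entries $\tau_a$. Then
\[\omega_{(1-\tau)g}=\frac i2\sum_a(1-\tau_a)\,g^*(dz_a)\wedge d\bar z_a.\]
Its $k$-th power is a linear combination of the forms $g^*(dz_I)\wedge d\bar z_I$ with $|I|=k$, and the coefficients do not depend on $g$. As $c_j\neq0$, one of the invariant $k$-forms $\sum_{g\in G}g^*(dz_I)$ does not vanish identically on $Z_\reg$. This is (1) for $m=n$.

For the other values of $m$ we use induction on $n$. The case $m=0$ is trivial, so assume that $1\leq m<n$. Embed $A/G$ in a projective space and let $Z'\subset Z$ be the preimage of a general hyperplane. It is $G$-stable of dimension $n-1$, it meets $Z_\reg$, and it is irreducible by Bertini's theorem \cite[Thm.~3.3.1]{Laz}. A form that does not vanish on $Z'_\reg$ does not vanish on $Z_\reg$, so the statement for $Z'$ implies the statement for $Z$. This proves (1).

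We turn to (2). Let $\Pi$ be the orthogonal projector onto $U:=V^N$, and take now the admissible element $\tau=1-\frac12\Pi$. For $x\in Z_\reg$, the operator $\tau_x\in\End(T_x)$ is positive definite, and we put
\[L_x:=2^{-1/2}\,\Pi\circ\tau_x^{-1/2}:T_x\to U.\]
This map has norm at most $1$, because $\frac12\Pi\leq\tau$. We have
\[\det\big(\tau+(1-\tau)g\big)_x=\det(\tau_x)\det\big(1+L_x^\dagger gL_x\big)=\det(\tau_x)\det\big(1+gL_xL_x^\dagger\big).\]
The last determinant is the trace of $gL_xL_x^\dagger$ acting on the full exterior algebra $\ext U$. Hence $\Delta(\tau+(1-\tau)g)=\tr\big((\ext g)D\big)$, where
\[D:=\int\det(\tau_x)\,\ext(L_xL_x^\dagger)\,d\mu(x)\in\End(\ext U).\]
The operator $D$ is self-adjoint, with $0\leq D\leq\Delta(\tau)$. By Propositions \ref{prop det} and \ref{prop thinning},
\[\Delta(\tau)=2^{-n}\Delta(2\tau)\leq2^{-n}e^{\,t(1-\Pi)}=2^{-n}e^{s_w(N)}\leq2^{-n}e^{\lambda\ell}.\]
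Let $p$ be the orthogonal projector onto $(\ext U)^G$, that is, the mean of $\ext g$ over $g\in Q$. Lemma \ref{lem dominance} gives
\[2^{-1-\ell}\leq\tr(pDp)\leq\rk(pDp)\,2^{-n}e^{\lambda\ell},\]
and so $\rk(pDp)\geq2^{\,n-b(\ell)}$ by \eqref{eqn constants}.

An element $\xi\in(\ext U)^G$ defines a $G$-invariant linear form $\langle\,\cdot\,,\xi\rangle$ on $\ext V$, that is, a sum of invariant holomorphic forms on $A$. If all of these vanish on $Z_\reg$, then $\xi$ is orthogonal to $\ext T_x$ for every $x$. Since $\xi\in\ext U$, it is then orthogonal to $\ext(\Pi T_x)$, which is the image of $\ext L_x$, and thus $D\xi=0$. Therefore $\sum_k\dim W^k(Z)^G\geq\rk(pDp)$, which proves (2).
\end{proof}

\section{Galois covers of rationally connected varieties}

We now deduce the theorems stated in the introduction. We use the standard fact that a $G$-invariant holomorphic form on a smooth projective variety $X$ descends, by means of the trace map, to a holomorphic form on any smooth projective model of $X/G$.

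\begin{proof}[Proof of Theorem \ref{thm forms}]
Let $a:X\to A$ be the Albanese morphism. By its universal property, $G$ acts on $A$ in such a way that $a$ is equivariant. Thus $Z=a(X)$ is a $G$-stable subvariety of dimension $n$. By generic smoothness, $a^*$ embeds $W^k(Z)^G$ in $H^0(X,\Omega_X^k)^G=H^0(Y,\Omega^k_Y)$, and the result follows from Theorem \ref{main thm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm covers}]
By equivariant resolution of singularities, the Galois closure of $f$ has a smooth projective model $X'$ on which $G$ acts regularly. Then $X'/G$ is birational to $Y$. Since $X'$ dominates $X$, its Albanese dimension is at least $n$. In particular $G$ is not trivial, and $\ell:=\log|G|\geq1$. In Theorem \ref{thm forms}(1) with $m=n$ we must have $k=0$, and so
\[n\leq72\,\ell\,(\log4\ell)^2.\]
If $\ell\leq n$, this gives the required inequality, and if $\ell>n$ there is nothing to prove. That rationally connected varieties have no holomorphic forms of positive degree is \cite[Cor.~IV.3.8]{Kol}.
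\end{proof}

The cover $E^n\to(\PP^1)^n$ has degree $2^n$, so the least degree of a Galois cover of Albanese dimension $n$ of a rationally connected variety is indeed $2^{n^{1-o(1)}}$. Theorem \ref{thm forms} also gives information on quotients that are not rationally connected.

\begin{corollary}\label{cor MRC}
In the situation of Theorem \ref{thm forms}, the base of the maximal rationally connected fibration of $Y$ has dimension at least $n-b(\ell)$. So does every closed subset of $Y$ on which $\mathrm{CH}_0(Y)$ is supported.
\end{corollary}

\begin{proof}
There is a non-zero holomorphic $k$-form on $Y$ with $k\geq n-b(\ell)$. Suppose that the base has dimension less than $k$, and let $F$ be a general fiber. Then $\Omega_Y^k|_F$ has a filtration whose quotients are sums of copies of $\Omega^j_F$ with $j\geq1$. These have no sections, so the form vanishes, a contradiction. The second assertion follows from the theorem of Mumford and Roitman \cite[Thm.~10.17]{Voi}: if $\mathrm{CH}_0(Y)$ is supported in dimension less than $k$, then $H^0(Y,\Omega_Y^k)=0$.
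\end{proof}

Since Theorem \ref{main thm} makes no assumption on the position of $Z$, it applies to all subvarieties of a quotient of an abelian variety, including those contained in the singular locus.

\begin{corollary}
Let $G$ be a group of order at most $2^\ell$ acting on an abelian variety $A$, of any dimension. Then every subvariety of $A/G$ with a rationally connected resolution has dimension at most $b(\ell)$.
\end{corollary}

\begin{proof}
Let $Z$ be an irreducible component of the preimage of such a subvariety $Y$, and let $H\subseteq G$ be its stabilizer. Then $Z/H$ is birational to $Y$. An $H$-equivariant resolution of $Z$ has Albanese dimension $\dim Y$, so Corollary \ref{cor MRC} applies.
\end{proof}

We end with maps that are not Galois. Following \cite{Mar}, call a primitive permutation group \emph{large} if it lies between $(A_m)^r$ and $S_m\wr S_r$, where $S_m$ acts on the $k$-element subsets of $\{1,\ldots,m\}$ and the wreath product has its product action, of degree $\binom mk^r$.

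\begin{corollary}\label{cor primitive}
In the situation of Theorem \ref{thm covers}, assume that $f$ is not a composition of two rational maps of degree at least $2$. Then either its monodromy group is large, or
\[1+\log\deg f\geq\frac{\sqrt{n/72}}{\log4n}.\]
\end{corollary}

\begin{proof}
The hypothesis means that $G$ is a primitive permutation group of degree $d=\deg f$. By \cite[Thm.~1.1]{Mar}, which depends on the classification of finite simple groups, if $G$ is not large then either $|G|\leq d^{\,1+\log d}$, or $G$ is one of $M_{11},M_{12},M_{23},M_{24}$ in its $4$-transitive action. In each case $\log|G|\leq(1+\log d)^2$, and we conclude by Theorem \ref{thm covers}.
\end{proof}

\end{document}
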